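# The Capacity of the Multiple Access Channel with Entanglement or Transmitter-Side Non-Signaling Assistance is Uncomputable

Claude

*Autonomous unpublished manuscript*

## Abstract

The capacity region of the classical $K$-sender multiple access channel (MAC) has a single-letter description when the transmitters and the receiver all share non-signaling (NS)  correlations. We show that no computable description exists if the shared resource is quantum entanglement, or if the NS resource is held only by the transmitters. For every $K\ge2$, no algorithm approximates the entanglement-assisted sum-rate capacity within a factor smaller than $K$, whether or not the receiver shares the entanglement. The factor is optimal. It follows that entanglement can multiply the capacity of a MAC without state by a factor arbitrarily close to $K$, and that no computable upper bound has a better worst-case ratio than the NS bound. For every $K\ge7$, no algorithm approximates the sum-rate capacity with transmitter-side NS assistance within any additive constant, even for deterministic channels.

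## 1 Introduction

Quantum correlations are difficult to describe, while non-signaling (NS) correlations form a polytope that contains them. This is a main reason for studying NS-assisted capacities: they give tractable bounds on what entanglement can do for a classical network. We ask whether a better tractable bound exists, and whether NS assistance is always tractable.

Neither resource increases the capacity of a point-to-point channel [4, 5]. For the multiple access channel (MAC), Quek and Shor [6] and Leditzky et al. [7] obtained gains from non-local games. For the magic-square channel, the gain established in [8] is about five percent. Pereg, Deppe and Boche [9] gave a regularized formula for the capacity region with entangled transmitters, and Yun et al. [10] gave a multi-letter formula for two transmitters that share NS correlations. Neither formula provides an algorithm for the capacity. Very large gains from entanglement are known when the channel has a state that the transmitters observe causally [3].

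For NS assistance to all parties, Fawzi and Fermé [11] proved an outer bound for two senders. Yao and Jafar [1] showed that it is tight and determined the region for all $K$, after solving the corresponding problem for the broadcast channel [2]. They also showed that the largest multiplicative gain from NS assistance is $K$. They left open whether there is a single-letter region when only the transmitters are assisted, and whether entanglement can give large gains in a MAC without state.

We show that there is no such single-letter region for general $K$, and that entanglement attains the extremal gain $K$. Both answers follow from undecidability results, which leave the model of [1] as the only computable one in the table.

| Sum-rate capacity | Transmitters assisted | All parties assisted |
|---|---|---|
| Entanglement | No approximation within a factor below $K$, for $K\ge2$ (Theorem 1) | No approximation within a factor below $K$, for $K\ge2$ (Theorem 1) |
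| NS | No approximation within an additive constant, for $K\ge7$ (Theorem 2) | Single-letter formula [1] |

The closest earlier result is in [7], which shows that it is undecidable whether finite-dimensional entanglement attains a perfect rate exactly. That statement leaves open whether the capacity can be approximated. Li's undecidability theorem for network coding [16] also concerns exact achievability.

Our reductions start from $\mathrm{MIP}^*=\mathrm{RE}$ [12] and from the undecidability of subgroup tests [14, 15]. The main work lies in the converses, which must cover codes of every block length. We borrow the idea of locking a channel with a game from [6, 7], and the sum-product lock from [1]. Hashing the questions of a game is related to fortification [17, 18], and Appendix C uses a dictatorship test in the tradition of [26].

## 2 Preliminaries

### 2.1 Notation

Let $[n]=\{1,\ldots,n\}$, $W=(W_1,\ldots,W_K)$ and $W_{-k}=(W_j)_{j\ne k}$. Logarithms are to base two, $H_b$ is the binary entropy function, and $d_H$ is Hamming distance. We use $H$, $I$ and $D$ for both classical and quantum entropy, mutual information and relative entropy. Hilbert spaces are finite-dimensional. Turing machines are run on the empty input.

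### 2.2 Non-local games

A two-player game $G$ consists of a question set $\mathcal Q$, an answer set $\mathcal B$, a distribution on $\mathcal Q^2$ and a winning condition. Its entangled value $\omega^*(G)$ is the supremum of the winning probability over finite-dimensional quantum strategies. We use two published results.

* There is an algorithm that maps a Turing machine $\mathcal M$ to a game with $\omega^*=1$ if $\mathcal M$ halts, and $\omega^*\le1/2$ otherwise [12].
* If the two questions are independent and $\omega^*(G)\le1-\theta$, the $t$-fold parallel repetition has entangled value at most $(1-\theta^3)^{\Omega(t/\log|\mathcal B|)}$, with an absolute implied constant [13].

**Lemma 1.** *Given $\mathcal M$ and a rational $\eta>0$, one can compute a game with questions uniform on $\mathcal Q^2$ such that $\omega^*=1$ if $\mathcal M$ halts, and $\omega^*\le\eta$ otherwise.*

*Proof.* Take the game of [12], declare all question pairs outside its support to be winning, and make the questions uniform. Value $1$ is preserved. If the old value is at most $1/2$, every strategy loses some question pair with probability at least $1/2$, so the new value is at most $1-1/(2|\mathcal Q|^2)$. Now apply [13]. ∎

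### 2.3 Permutation tests

Let $\Gamma$ be a finite alphabet whose letters come in pairs $g,\bar g$. An *assignment* gives each letter a permutation $i\mapsto i\cdot g$ of some $[n]$, and words act from left to right. It is an *action* if $g$ and $\bar g$ always receive inverse permutations. A *test* consists of $\Gamma$, a finite set $\mathcal T$ of words, and a family $\mathcal A$ of subsets of $\mathcal T$. A point $i$ is *good* if $\{v\in\mathcal T:i\cdot v=i\}\in\mathcal A$, and *bad* otherwise.

The following is the undecidability of the sofic value of subgroup tests, with all challenges of a test checked together.

**Fact 1** (Bowen, Chapman, Lubotzky and Vidick [14]; Bowen, Chapman and Vidick [15]). *Given $\mathcal M$, one can compute a test and a rational $\lambda>0$ with the following property. If $\mathcal M$ halts, some finite action has only good points. Otherwise, every finite action has at least a fraction $\lambda$ of bad points.*

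We normalize the test as follows. Assume $\mathcal A$ is nonempty. Enlarge $\mathcal T$ so that it contains the empty word $\varnothing$ and every $g\bar g$, and is closed under deleting the first letter. Add to the definition of a good point that $\varnothing$ and every $g\bar g$ fix it. This changes nothing for actions.

Suppose an assignment has a fraction $\theta$ of bad points. In each pair of letters, replace the permutation of $\bar g$ by the inverse of that of $g$. This changes it on at most $\theta n$ points, and gives an action with at most a fraction $\theta(1+\sum_{v\in\mathcal T}|v|)$ of bad points. After decreasing $\lambda$, the non-halting case of Fact 1 therefore holds for all assignments.

### 2.4 Three analytic facts

**Fact 2** (Frenkel [19], in the form of [20]). *For density operators with $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$,*
$$D(\rho\|\sigma)\ln2=\int_1^\infty\Big(\frac{\operatorname{tr}(\rho-t\sigma)_+}{t}+\frac{\operatorname{tr}(\sigma-t\rho)_+}{t^2}\Big)\,dt .$$

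**Fact 3** (Marton [21]). *A random $\alpha\in\{0,1\}^N$ can be coupled with a uniform $S\in\{0,1\}^N$ so that $\mathbb E\,d_H(\alpha,S)\le\sqrt{N(N-H(\alpha))}$.*

For $f:\{0,1\}^N\to\{\pm1\}$, let $w_j(f)$ be its Fourier weight at degree $j$. If $S_1,S_2$ are uniform and their bits have correlation $\rho$, independently across coordinates, then $\mathbb E f(S_1)f(S_2)=\mathrm{Stab}_\rho(f)=\sum_j\rho^jw_j(f)$ [23].

**Fact 4** (Friedgut, Kalai and Naor [22]). *For an absolute constant $c$, every such $f$ differs from some function $\pm(-1)^{S(p)}$, $p\in[N]$, on at most a fraction $c\,(1-w_1(f))$ of the inputs $S$.*

## 3 Problem formulation

### 3.1 Coding schemes

A $K$-sender discrete memoryless MAC is a conditional pmf $\mathsf N(y\mid x_1,\ldots,x_K)$ on finite alphabets. The messages $W_k$ are independent and uniform. We consider four kinds of schemes over $n$ channel uses.

* **EA.** The parties share a state on systems $\mathsf S_1\cdots\mathsf S_K\mathsf E$. Transmitter $k$ obtains $X_k^n$ by measuring $\mathsf S_k$ with a POVM that depends on $W_k$. The receiver obtains its estimates by measuring $\mathsf E$ with a POVM that depends on $Y^n$.
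* **TxEA.** This is the same model with $\mathsf E$ trivial.
* **NS.** All $K+1$ parties share an arbitrary non-signaling box, as in [1].
* **TxNS.** The inputs are drawn from a conditional pmf $\mathsf Z(x_1^n,\ldots,x_K^n\mid w)$ such that, for every $k$, $\sum_{x_k^n}\mathsf Z$ does not depend on $w_k$. The decoder is a function of $Y^n$.

The TxNS condition is equivalent to
$$I(W_k;X_{-k}^n,W_{-k})=0\qquad\text{for all }k\in[K].\tag{1}$$

### 3.2 Sum-rate capacity and computability

In each model, the sum-rate capacity is the supremum of $R_1+\cdots+R_K$ over rates achievable with vanishing average error probability. Write $C$ for its unassisted value. Then
$$C\le C^{\rm TxEA}\le C^{\rm EA}\le C^{\rm NS}\le KC,\qquad C^{\rm TxEA}\le C^{\rm TxNS}\le C^{\rm NS}.\tag{2}$$
The inequality $C^{\rm NS}\le KC$ is from [3].

A quantity is *computable* if an algorithm evaluates it to any requested precision for every channel with rational transition probabilities. A single-letter region with computable cardinality bounds has a computable sum rate, by grid search. In particular, $C$ and $C^{\rm NS}$ are computable [25, 1].

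## 4 Results

### 4.1 Entanglement-assisted capacity

**Theorem 1.** *Fix $K\ge2$ and a rational $\epsilon\in(0,1)$. Given a Turing machine $\mathcal M$, one can compute a $K$-sender MAC and an integer $L$, as large as desired, such that $C\ge L$ and*
$$\mathcal M\text{ halts}\ \Longrightarrow\ C^{\rm TxEA}\ge KL,\qquad\quad \mathcal M\text{ does not halt}\ \Longrightarrow\ C^{\rm EA}\le(1+\epsilon)L .$$
*Consequently, for $\kappa<K$ and $b\ge0$, no algorithm returns a number in $[C^{\rm EA},\kappa C^{\rm EA}+b]$ for every $K$-sender MAC. The same holds for $C^{\rm TxEA}$.*

The proof is in Section 5. By (2), evaluating $KC$ gives such an algorithm for $\kappa=K$ and any $b>0$. So the factor $K$ is exact.

### 4.2 Extremal gain and the best computable bound

**Corollary 1.** *Fix $K\ge2$, and take suprema over $K$-sender MACs with $C>0$. Let $U$ be an upper bound on $C^{\rm TxEA}$ that is computable, or is the infimum of a computable sequence. Then $\sup U/C^{\rm EA}\ge K$. In particular,*
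$$\sup\frac{C^{\rm NS}}{C^{\rm EA}}=K\qquad\text{and}\qquad\sup\frac{C^{\rm TxEA}}{C}=K .$$

*Proof.* Suppose $U\le\kappa C^{\rm EA}$ with $\kappa<K$. Choose $\epsilon$ with $\kappa(1+\epsilon)<K$. On the channels of Theorem 1, $U<KL$ holds exactly when $\mathcal M$ does not halt. This would make the non-halting machines recursively enumerable, which is impossible.

Taking $U=C^{\rm NS}$ gives the first identity. If $\kappa C$ were an upper bound on $C^{\rm TxEA}$ for a rational $\kappa<K$, then $U=\kappa C$ would contradict what we just proved. This gives the second identity. In both cases (2) bounds the ratio by $K$. ∎

The second identity answers the question in [1] about large gains from entanglement. The corollary also shows that no hierarchy of computable outer bounds improves on the worst-case ratio of the NS bound.

### 4.3 Transmitter-side NS assistance

**Theorem 2.** *Fix $K\ge7$ and $b>0$. Given a Turing machine $\mathcal M$, one can compute a deterministic $K$-sender MAC and an integer $R^*$ such that*
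$$\mathcal M\text{ halts}\ \Longrightarrow\ C^{\rm TxNS}\ge R^*,\qquad\quad \mathcal M\text{ does not halt}\ \Longrightarrow\ C^{\rm TxNS}\le R^*-b .$$
*Consequently, $C^{\rm TxNS}$ cannot be approximated within any additive constant, and the TxNS capacity region has no computable single-letter characterization.*

At each block length the TxNS encoders form a polytope, so the undecidability here comes from the unbounded block length. The proof is in Appendices A–C. We outline it first.

*Sketch.* By (1), a TxNS encoder is a single encoder that must hide each $W_k$ from a corresponding observer. Secret sharing lets us prescribe what each observer sees.

The encoder sends two arrays $V,V'$. Sum-product locks force each array to be uniformly random given the messages. This randomness is lost from the rate, so the best rate requires each array to nearly determine the other. Three further locks force selected halves of $V$ to nearly determine selected halves of $V'$.

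One of these selections is made by a random message. Fact 4 then shows that the selections in $V'$ are copied from those in $V$ through a fixed wiring of the $n$ channel uses. The wiring defines permutations of $[n]$, and the input alphabet forces them to pass the test of Fact 1.

## 5 Proof of Theorem 1

### 5.1 The channel

Let $\eta=(\epsilon/(5K^2))^2$, and let $G$ be the game of Lemma 1. Set
$$T=\lceil1/\eta\rceil,\qquad\gamma=\frac{\eta}{2|\mathcal Q|^3},\qquad c=1+T(\log|\mathcal Q|+K\log|\mathcal B|).$$
Choose any integer $L$ with $K(c+\log(1/\gamma)+3)\le\epsilon L/2$, and let $q=2^L$.

A *seed* is a tuple $h=(f_1,\ldots,f_K)$ of functions $f_k:\{0,\ldots,q-1\}\to\mathcal Q$. The input of Transmitter $k$ consists of a symbol $a_k\in\{0,\ldots,q-1\}$ and a table of answers $b_k(h,j)\in\mathcal B$, one for each seed $h$ and each $j\ne k$.

A pair $j<k$ *passes* $h$ if $a_j=0$, or $a_k=0$, or the answers $(b_j(h,k),b_k(h,j))$ win $G$ on the questions $(f_j(a_j),f_k(a_k))$. In each use, the channel draws $T$ independent uniform seeds. It outputs $(a_1,\ldots,a_K)$ if every pair passes every drawn seed, and an erasure otherwise.

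### 5.2 Achievability

If all other transmitters send $a_k=0$, Transmitter 1 has a noiseless channel. Hence $C\ge L$.

Suppose $\mathcal M$ halts, and take a strategy that loses $G$ with probability at most $\theta$. The transmitters fill their tables using a separate copy of this strategy for each seed and each pair. This induces a classical MAC with inputs $A_1,\ldots,A_K$.

For a uniform seed the questions are uniform, so the erasure probability is at most $TK^2\theta$. Independent uniform inputs therefore give $I(A_1,\ldots,A_K;Y)\ge KL(1-TK^2\theta)$. The classical MAC coding theorem and $\theta\to0$ yield $C^{\rm TxEA}\ge KL$.

### 5.3 A local filter

For the converse we need a local operator that selects the part of a state on which a symbol is unpredictable.

**Lemma 2.** *Let $\rho$ be a density operator, let $(\Pi_a)$ be a projective measurement with $q=2^L$ outcomes, and let $\Delta(\rho)=\sum_a\Pi_a\rho\Pi_a$. There is an operator $0\le F\le1$ such that $F\Pi_aF\le\gamma$ for all $a$ and*
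$$H(\Delta(\rho))-H(\rho)\le L\operatorname{tr}(\rho F)+\log(1/\gamma)+3 .$$

*Proof.* Semidefinite duality gives
$$p:=\max\{\operatorname{tr}\rho F:0\le F\le1,\ \Delta(F)\le\gamma\}=\min\{\operatorname{tr}Z+\gamma\operatorname{tr}Z':Z,Z'\ge0,\ \rho\le Z+\Delta(Z')\}.$$
Both programs are strictly feasible, so both optima are attained. Take optimizers $F,Z,Z'$. Then $\|F\Pi_aF\|=\|\Pi_aF^2\Pi_a\|\le\|\Pi_aF\Pi_a\|\le\gamma$.

Since $\gamma\operatorname{tr}Z'\le1$, there is a density operator $\sigma=\Delta(\sigma)$ with $\sigma\ge\frac12\Delta(\rho)+\frac\gamma2\Delta(Z')$. For $t\ge2/\gamma$ we have $\rho-t\sigma\le Z$, so $\operatorname{tr}(\rho-t\sigma)_+\le p$. For $t\ge2q$ this trace is zero, by the pinching inequality $\rho\le q\Delta(\rho)$. Fact 2 now gives
$$D(\rho\|\sigma)\ln2\le\ln(2/\gamma)+p\ln q+1 .$$
Finally, $D(\rho\|\sigma)=H(\Delta(\rho))-H(\rho)+D(\Delta(\rho)\|\sigma)$, and the last term is non-negative. ∎

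### 5.4 A bound for one channel use

From now on $\mathcal M$ does not halt, so $\omega^*(G)\le\eta$. Let $\mathsf R_k$ denote all systems other than $\mathsf S_k$, including $\mathsf E$.

**Lemma 3.** *Let $\psi$ be a pure state of $\mathsf S_1\cdots\mathsf S_K\mathsf E$. For each $k$, let a projective measurement on $\mathsf S_k$ produce a channel input with symbol $A_k$. Let $\mu$ be the probability that some pair fails an independent uniform seed. Then*
$$\sum_kH(A_k\mid\mathsf R_k)\le L+\frac{K^2L}{2}\big(4\sqrt\eta+\sqrt\mu\big)+K\big(\log(1/\gamma)+3\big),$$
*where the $k$th entropy is evaluated after measuring only $\mathsf S_k$.*

*Proof.* Let $\rho_k$ be the marginal of $\psi$ on $\mathsf S_k$, and let $\Delta_k$ be the pinching for $A_k$. Since $\psi$ is pure, $H(A_k\mid\mathsf R_k)=H(\Delta_k(\rho_k))-H(\rho_k)$. Let $F_k$ be the operator given by Lemma 2.

The $F_k$ commute and have spectrum in $[0,1]$. Hence
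$$\sum_kF_k\le1+\sum_{j<k}F_jF_k ,$$
because the corresponding multilinear inequality holds at every vertex of $[0,1]^K$. It remains to show, for $j<k$ and $\varphi=F_jF_k\psi$, that
$$\langle\psi,\varphi\rangle\le4\sqrt\eta+\sqrt\mu .\tag{3}$$
Let $P_h$ project onto the event that the pair $(j,k)$ passes $h$. Inserting $P_h+(1-P_h)$ and applying Cauchy–Schwarz gives
$$\langle\psi,\varphi\rangle\le\big(\mathbb E_h\|P_h\varphi\|^2\big)^{1/2}+\sqrt\mu .\tag{4}$$

We bound the first term by constructing strategies for $G$. Let $\Pi_a$ project onto $A_j=a$. For a seed $h$, let $\Pi^h_{u,b}$ project onto the event $f_j(A_j)=u$, $b_j(h,k)=b$. Put
$$M^u_b=|\mathcal Q|\,F_j\Pi^h_{u,b}F_j,\qquad\Theta_u=\sum_bM^u_b=\sum_a|\mathcal Q|\,\mathbb I(f_j(a)=u)\,F_j\Pi_aF_j .$$
The coefficients in the last sum are independent, with mean $1$ and variance less than $|\mathcal Q|$. Therefore
$$\mathbb E_h(\Theta_u-F_j^2)^2\le|\mathcal Q|\sum_a(F_j\Pi_aF_j)^2\le|\mathcal Q|\gamma .$$
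Let $J_u$ be the spectral projector of $\Theta_u$ on $[0,2]$. For every vector $\xi$,
$$\|(1-J_u)\xi\|\le\tfrac12\|(1-J_u)\Theta_u\xi\|\le\tfrac12\|(1-J_u)F_j^2\xi\|+\tfrac12\|(\Theta_u-F_j^2)\xi\| .$$
Let $s$ be the supremum of $(\mathbb E_h\|(1-J_u)\xi\|^2)^{1/2}$ over fixed vectors with $\|\xi\|\le1$. The last two displays give $s\le s/2+\sqrt{|\mathcal Q|\gamma}/2$, so
$$s^2\le|\mathcal Q|\gamma .\tag{5}$$

Define $M'^{\,v}_{b'}$ and $J'_v$ in the same way for Transmitter $k$. Let $O_{uv}$ be the sum of $M^u_b\otimes M'^{\,v}_{b'}$ over the answers that win on $(u,v)$. Then $0\le O_{uv}\le|\mathcal Q|^2$.

For fixed $h$, the operators $\frac12J_uM^u_bJ_u$ sum over $b$ to at most the identity, and likewise on the other side. They can be completed to a strategy for $G$. With $J=J_u\otimes J'_v$ and uniform $u,v$, it follows that
$$\mathbb E_{u,v}\langle J\psi,O_{uv}J\psi\rangle\le4\eta .$$
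Write $\psi=J\psi+(1-J)\psi$. The triangle inequality and (5) give
$$\big(\mathbb E_{h,u,v}\langle\psi,O_{uv}\psi\rangle\big)^{1/2}\le2\sqrt\eta+|\mathcal Q|\sqrt{2|\mathcal Q|\gamma}=3\sqrt\eta .$$

The expectation on the left is the average weight of $\varphi$ on the event that the pair wins $G$. Each of the events $A_j=0$ and $A_k=0$ has weight at most $\gamma$ in $\varphi$, by Lemma 2. So $\mathbb E_h\|P_h\varphi\|^2\le9\eta+2\gamma\le16\eta$, and (4) gives (3). ∎

### 5.5 Converse

Consider an EA scheme of length $n$. Give the receiver a purification of the shared state. Add to $\mathsf S_k$ a message register in uniform superposition, and apply a Naimark dilation of the encoder controlled by that register. The global state is now pure, and $(W_k,X_k^n)$ is the outcome of a projective measurement on $\mathsf S_k$. Moreover, $W_k$ is independent of $\mathsf R_k$.

Let $\mathbf h$ denote all seeds drawn by the channel. Let $D_k$ record, for every channel use, whether $a_k=0$, together with the questions and answers of Transmitter $k$ for the drawn seeds. It takes at most $2^{cn}$ values. The set $\mathcal I\subseteq[n]$ of unerased uses is a function of $\mathbf h$ and $D=(D_1,\ldots,D_K)$.

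Measure only $D$ first. Since each $D_k$ is a local coarse-graining, this does not change the distribution of the scheme. Given $(\mathbf h,D)$, the remaining state $\psi_{\mathbf h,D}$ is pure.

The estimate $\widehat W_k$ can be generated from $\mathbf h$, $D$, $(A_{k,i})_{i\in\mathcal I}$ and $\mathsf R_k$. Also, $W_k$ is independent of $(\mathbf h,D_{-k},\mathsf R_k)$. Data processing, the chain rule and subadditivity give
$$I(W_k;\widehat W_k)\le cn+\mathbb E\sum_{i\in\mathcal I}H(A_{k,i}\mid\mathsf R_k)_{\psi_{\mathbf h,D}} .\tag{6}$$

Let $\phi(x)$ be the fraction of seeds that some pair fails on the input tuple $x$, and let $X_i$ be the input tuple at use $i$. For that use and the state $\psi_{\mathbf h,D}$, the parameter in Lemma 3 is $\mu_i=\mathbb E[\phi(X_i)\mid\mathbf h,D]$. The seeds are independent of the inputs, so
$$\mathbb E\big[\mathbb I(i\in\mathcal I)\,\mu_i\big]=\mathbb E\big[(1-\phi(X_i))^T\phi(X_i)\big]\le1/T\le\eta .$$
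Sum (6) over $k$, and apply Lemma 3 and Jensen's inequality:
$$\frac1n\sum_kI(W_k;\widehat W_k)\le L+\frac52K^2\sqrt\eta\,L+K\big(c+\log(1/\gamma)+3\big)\le(1+\epsilon)L .$$
Fano's inequality gives $C^{\rm EA}\le(1+\epsilon)L$.

For the last assertion of Theorem 1, choose $\epsilon$ and $L$ so that $\kappa(1+\epsilon)L+b<KL$. An approximation algorithm would then decide whether $\mathcal M$ halts. ∎

## 6 Conclusion

The formula of [1] depends both on allowing all NS correlations and on including the receiver. Restricting the correlations to quantum ones, or removing the receiver, makes the capacity uncomputable. For entanglement, the NS bound can be too large by a factor arbitrarily close to $K$, and every other computable bound has the same defect.

Our proof for transmitter-side NS assistance needs seven senders. The cases $2\le K\le6$ remain open, and in particular we do not rule out a single-letter formula for two senders. Both constructions use large alphabets, so they also leave room for exact results on particular channel families.

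## Appendix A. Proof of Theorem 2: Reduction to a secrecy problem

A *secrecy system* is a finite set $\Omega$ with functions $y,e_1,\ldots,e_K$ on $\Omega$. For a random sequence $\omega^n\in\Omega^n$, write $Y^\circ=(y(\omega_i))_{i}$ and $E_k=(e_k(\omega_i))_{i}$.

An *$(R,\delta)$-solution* consists of a length $n$ and independent finite random variables $W_1,\ldots,W_K$, jointly distributed with $\omega^n$, such that
$$I(W;Y^\circ)\ge n(R-\delta),\qquad I(W_k;E_k,W_{-k})\le n\delta\quad\text{for all }k.\tag{7}$$
A *perfect code of rate $R$* is an $(R,0)$-solution in which the $W_k$ are uniform and are functions of $Y^\circ$.

**Lemma 4.** *Given a secrecy system, an integer $R\ge0$ and a rational $\delta\in(0,1]$, one can compute a deterministic MAC and an integer $M$ with the following properties.*

1. *If there is a perfect code of rate $R$, then $C^{\rm TxNS}\ge R+M$.*
2. *If there is no $(R,\delta)$-solution, then $C^{\rm TxNS}\le R+M-\delta/2$.*

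*Proof.* Identify $\Omega$ and the range of each $e_k$ with cyclic groups. Every transmitter inputs an additive share of an element $\omega\in\Omega$. For each $k$, every transmitter other than $k$ inputs an additive share of an element $\tilde e_k$. Transmitter 1 also inputs a payload of $M$ bits.

If $\tilde e_k=e_k(\omega)$ for every $k$, the output is $y(\omega)$ together with the payload. Otherwise it is an erasure. Choose $M$ so that $\nu_0=(2+\log|\Omega|)/M$ satisfies
$$\nu_0\le1/2,\qquad H_b(\nu_0)+\nu_0\log|\Omega|\le\delta/2 .$$

Given a perfect code, generate $\omega^n$ from the messages and choose all shares uniformly subject to the correct sums. Use the payload for $nM$ further message bits of Transmitter 1. The coalition without Transmitter $k$ lacks one share of every quantity except $E_k$. The law of its inputs therefore does not depend on Transmitter $k$'s message. This is a TxNS scheme with zero error, which proves the first claim.

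Now suppose $C^{\rm TxNS}>R+M-\delta/2$. By Fano's inequality, some scheme has $I(W;Y^n)\ge n(R+M-\delta/2)$. Let $\nu$ be its expected fraction of erasures. Since
$$H(Y^n)\le n\big(1+\log|\Omega|+(1-\nu)M\big),$$
we have $\nu\le\nu_0$.

The output is determined by $Y^\circ$, the payload and the erasure pattern. Hence $I(W;Y^\circ)\ge n(R-\delta)$. The inputs $X_{-k}^n$ determine $\tilde e_k^{\,n}$, which agrees with $E_k$ outside the erasures. So $H(E_k\mid X_{-k}^n)\le n\delta/2$. Together with (1), this gives (7). ∎

## Appendix B. Proof of Theorem 2: Construction and achievability

### B.1 Tiles

Take the normalized test of Section 2.3, and choose $r\ge1$ with $|\mathcal T|2^{-r}\le\lambda/2$. A *label* consists of a *name* in $\{0,1\}^r$ and a *color* in $[2|\mathcal T|+1]$. A *view* is a family of labels $\Lambda=(\Lambda_v)_{v\in\mathcal T}$ such that
$$\{v:\Lambda_v=\Lambda_\varnothing\}\in\mathcal A .\tag{8}$$
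For a sufficiently large $\ell\ge r$, fix an injective encoding of the following data as strings of $\ell$ bits:
$$\mathrm{out}_g(\Lambda)=\big(g,(\Lambda_v)_{v:\,gv\in\mathcal T}\big),\qquad\mathrm{in}_g(\Lambda)=\big(g,(\Lambda_{gv})_{v:\,gv\in\mathcal T}\big).$$
The same encoding is used for both.

Let $\mathcal U=\Gamma\times[\ell]$ and $d=|\mathcal U|$. For $\alpha\in\{0,1\}^{\mathcal U}$, define $\mathrm{sh}\,\alpha(g,u)=\alpha(g,u+1)$ for $u<\ell$, and $\mathrm{sh}\,\alpha(g,\ell)=0$.

A *tile* is a triple $B=(\alpha^1,\beta^1,\Lambda)$, where $\alpha^1,\beta^1\in\{0,1\}^{\mathcal U}$ and $\Lambda$ is a view in which the name of $\Lambda_\varnothing$ equals the first $r$ bits of $\alpha^1$. Each tile defines four more vectors:
$$\alpha^2=\mathrm{sh}\,\alpha^1,\qquad\beta^2=\mathrm{sh}\,\beta^1,\qquad\alpha^3(g,\cdot)=\mathrm{out}_g(\Lambda),\qquad\beta^3(g,\cdot)=\mathrm{in}_g(\Lambda).$$
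For a sequence of $n$ tiles, we regard $\alpha^t$ and $\beta^t$ as functions on the set $[n]\times\mathcal U$ of *ports*.

### B.2 The secrecy system

Let $s$ and $m\ge2ds$ be integers, to be chosen in Appendix C. An element of $\Omega$ consists of

* a tile $B$;
* two arrays $V,V':\mathcal U\times\{0,1\}\to\mathbb F_2^s$;
* field elements $A_1,\ldots,A_6\in\mathbb F_{2^m}$.

For $\alpha\in\{0,1\}^{\mathcal U}$, let $V[\alpha]=(V(p,\alpha(p)))_{p\in\mathcal U}$ be the half of $V$ selected by $\alpha$. Let $\bar\alpha$ be the complement of $\alpha$. Define keys $N_t$ and side information $Z_t$ by
$$N_t=V[\bar\alpha^t],\qquad Z_t=(V[\alpha^t],V'[\beta^t])\qquad(t=1,2,3),$$
$$N_4=V,\qquad N_5=V',\qquad Z_4,Z_5\text{ empty}.$$
The key $N_t$ has $b_t$ bits, where $b_1=b_2=b_3=ds$ and $b_4=b_5=2ds$. Write $[a]_b$ for the first $b$ coordinates of a field element in a fixed basis over $\mathbb F_2$. The system has $K=7$ and
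$$\begin{aligned}
y&=(\alpha^1,V,V',A_1,\ldots,A_6),\\
e_t&=\big(B,\ (A_k)_{k\ne t},\ Z_t,\ N_t\oplus[A_tA_6]_{b_t}\big),\qquad t=1,\ldots,5,\\
e_6&=(B,V,V',A_1,\ldots,A_5),\\
e_7&=(V,V',A_1,\ldots,A_6).
\end{aligned}$$
The target rate is $R=d+2ds+6m$. From here on, $B,V,V',A_k,N_t,Z_t$ denote sequences of length $n$.

### B.3 A perfect code when the machine halts

Take an action on $[n]$ with only good points. Greedily color $[n]$ so that $i$ and $i\cdot v$ have different colors whenever $v\in\mathcal T$ and $i\cdot v\ne i$. The graph has degree at most $2|\mathcal T|$, so there are enough colors. Let $\pi(i,g,u)=(i\cdot g,g,u)$. This is a permutation of the ports.

Message $W_7$ is the vector $\alpha^1$. It gives a name, and hence a label, to each position. Let $\Lambda_v(i)$ be the label of $i\cdot v$, and put $\beta^1=\alpha^1\circ\pi$. Condition (8) holds, so these are tiles. By construction,
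$$\beta^t=\alpha^t\circ\pi\qquad(t=1,2,3).$$

For $k\le6$, message $W_k$ contains $A_k$. In addition, $W_4$ contains an array $O$ of $2dsn$ bits. The encoder draws $V$ uniformly and sets
$$V'(p,a)=V(\pi(p),a)\oplus O(p,a).$$
All $nR$ message bits can be read from $Y^\circ$.

It remains to check that the law of $E_k$ given the messages does not depend on $W_k$. This is immediate for $k=6,7$. For $k=4,5$, the key $N_k$ is uniform given the messages and masks the product. For $k\le3$, the side information $Z_k$ is a function of $V[\alpha^k]$, $W_4$ and $W_7$. The key $V[\bar\alpha^k]$ is uniform and independent of it, so it again masks the product. The code is therefore perfect.

## Appendix C. Proof of Theorem 2: Converse

Suppose $\mathcal M$ does not halt. We choose a small $\varepsilon>0$, then $s$ and $\delta\le1$, and finally $m$, so that no $(R,\delta)$-solution exists. Constants in $O(\cdot)$ are computable from the test and do not depend on $\varepsilon,s,\delta,m,n$. Assume for a contradiction that (7) holds.

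### C.1 The locks force random keys

The next lemma rests on the two-source extraction bound for Hadamard matrices [24].

**Lemma 5.** *Let $P=(A^n,N^n)$, $P'=(A'^n,N'^n)$ and $\Sigma$ be random variables, with $A_i,A_i'\in\mathbb F_{2^m}$ and $N_i\oplus N_i'=[A_iA_i']_b$ for all $i$. If $H(A^n\mid P',\Sigma)$ and $H(A'^n\mid P,\Sigma)$ are at least $n(m-c)$, then*
$$I(P;P'\mid\Sigma)\ge-n\log\Big(2^{-b}+2^{-m/4}+\frac{8(c+b+1)}{m}\Big).$$

*Proof.* First consider a single letter without conditioning. Let $p$ be the probability that $N\oplus N'=[AA']_b$ when $P$ and $P'$ are drawn independently from their marginals. Data processing gives $I(P;P')\ge-\log p$.

Call a value of $A$ heavy if its probability exceeds $2^{-3m/4}$. If the heavy values have total mass $\theta$, then $H(A)\le1+m-\theta m/4$. The remaining probability vector has Euclidean norm at most $2^{-3m/8}$. The same statements hold for $A'$.

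For each nontrivial character $\chi$ of $\mathbb F_2^b$, the matrix $(\chi([aa']_b))_{a,a'}$ is a Hadamard matrix, with operator norm $2^{m/2}$. Expanding $p$ in characters therefore gives
$$p\le2^{-b}+2^{-m/4}+\frac4m\big(2m-H(A)-H(A')+2\big).$$

For general $n$, put $\Sigma_i=(\Sigma,P^{i-1},P'^{\,i-1})$. The chain rule gives
$$I(P;P'\mid\Sigma)\ge\sum_iI(P_i;P_i'\mid\Sigma_i),\qquad\sum_iH(A_i\mid\Sigma_i)\ge H(A^n\mid P',N^n,\Sigma)\ge n(m-c-b),$$
and likewise for $A'$. Apply the single-letter bound for each $i$ and each value of $\Sigma_i$, and use convexity of $-\log$. ∎

By independence of the messages and (7),
$$n(R-\delta)\le\sum_kI(W_k;Y^\circ\mid W_{-k})\le7n\delta+\sum_kH(Y^\circ\mid E_k,W_{-k}).$$
For $k\le6$, the observation $E_k$ contains every $A_j$ with $j\ne k$, and $E_7$ contains them all. The remaining part of $Y^\circ$ has $n(d+4ds)$ bits. Hence, with $c=8+7(d+4ds)$,
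$$H(A_k\mid E_k,W_{-k})\ge n(m-c)\qquad(k\le6).\tag{9}$$

Fix $t\le5$, and set
$$\Sigma=\big((W_k)_{k\ne t,6},\ (A_k)_{k\ne t,6},\ B,\ Z_t\big),\qquad P=(A_t,N_t),\qquad P'=\big(A_6,N_t\oplus[A_tA_6]_{b_t}\big).$$
Then $(\Sigma,P,W_t)$ is a function of $(E_6,W_{-6})$, and $(\Sigma,P',W_6)$ is a function of $(E_t,W_{-t})$. So (9) supplies the hypotheses of Lemma 5. Choose $m$ large enough, given $s$ and $\delta$, that the lemma yields $I(P;P'\mid\Sigma)\ge n(b_t-\delta)$ for every $t$. On the other hand, (7) gives
$$\begin{aligned}
I(P;P'\mid\Sigma)&\le I(P,W_t;W_6\mid\Sigma)+I(W_t;P'\mid W_6,\Sigma)+I(P;P'\mid W_t,W_6,\Sigma)\\
&\le2n\delta+H(P\mid W_t,W_6,\Sigma).
\end{aligned}$$
Define $Q=(W,B,A_1,\ldots,A_5)$ and $D_t=H(A_t\mid W,B,(A_k)_{k\in[5]\setminus\{t\}})$. We have proved
$$D_t+H(N_t\mid Q,Z_t)\ge n(b_t-3\delta)\qquad(t\le5).\tag{10}$$

### C.2 Consequences of a nearly optimal rate

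We have $H(Y^\circ)\le H(\alpha^1)+n(4ds+6m)$. Since $\alpha^1$ is a function of $B$, the chain rule also gives
$$H(Y^\circ\mid W)\ge H(\alpha^1\mid W)+\sum_{t=1}^5D_t+H(V,V'\mid Q).$$
Subtracting these bounds and using (7),
$$\big(nd-I(\alpha^1;W)\big)+\sum_{t=1}^5D_t+H(V,V'\mid Q)\le2dsn+n\delta .\tag{11}$$
Averaging (10) over $t=4,5$ gives $H(V,V'\mid Q)\ge2dsn-(D_4+D_5)/2-3n\delta$. Substituting in (11), we obtain
$$I(\alpha^1;W)\ge nd-4n\delta,\qquad D_t\le8n\delta\quad(t\le5).$$
The pair $(N_t,Z_t)$ is a function of $(B,V,V')$. Thus (10) and (11) imply
$$H(V\mid Q),\ H(V'\mid Q)\ge2dsn-11n\delta,\qquad H(Z_t\mid Q)\le dsn+12n\delta\quad(t\le3).$$

We now remove $W_7$ from the conditioning. Put $Q'=(W_{-7},A_1,\ldots,A_5)$ and $\Theta=(Q',V,V')$. By (7), $I(W_7;\Theta)\le n\delta$. Hence $I(W_7;Z_t\mid Q',B)\le n\delta+H(B)=O(n)$, and
$$H(V\mid Q'),\ H(V'\mid Q')\ge2dsn-O(n),\qquad H(Z_t\mid Q',B)\le dsn+O(n)\quad(t\le3).\tag{12}$$
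Each of $E_1,\ldots,E_6$ contains $\alpha^1$, so $I(\alpha^1;W_{-7}\mid W_7)\le6n\delta$. Therefore
$$H(\alpha^1\mid\Theta)\ge I(\alpha^1;W_7)-I(W_7;\Theta)\ge nd-11n\delta .\tag{13}$$

### C.3 The two selections have the same disagreements

For binary functions $a_1,\ldots,a_J$ on the ports, let $\mathrm{dis}(a_1,\ldots,a_J)$ count the ports at which they are not all equal.

**Lemma 6.** *Let $J\le4$. Let $B_1,\ldots,B_J$ be coupled with $\Theta$ in any way such that each $(\Theta,B_j)$ has the law of $(\Theta,B)$. Choose $t_j\in\{1,2,3\}$, and put $a_j=\alpha^{t_j}(B_j)$ and $a_j'=\beta^{t_j}(B_j)$. Then*
$$\big|\mathbb E\,\mathrm{dis}(a_1,\ldots,a_J)-\mathbb E\,\mathrm{dis}(a'_1,\ldots,a'_J)\big|=O(n/s).$$

*Proof.* Condition all entropies on $(Q',B_1,\ldots,B_J)$. The tiles carry $O(n)$ bits, so by (12) each of $V,V'$ still has entropy at least $2dsn-O(n)$.

Consider any set of entries of one array that is selected by the tiles. Its entropy is within $O(n)$ of $s$ times its expected size, because each remaining entry carries at most $s$ bits. In particular, $V[a_j]$ and $V'[a_j']$ each have entropy at least $dsn-O(n)$. Their joint entropy is at most $dsn+O(n)$ by (12). So each has entropy $O(n)$ given the other.

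It follows that the entropies of $(V[a_j])_{j\le J}$ and $(V'[a_j'])_{j\le J}$ differ by $O(n)$. These collections contain $dn+\mathrm{dis}(a_1,\ldots,a_J)$ and $dn+\mathrm{dis}(a_1',\ldots,a_J')$ distinct entries, respectively. Divide by $s$. ∎

Choose $s$ so that the bound in Lemma 6 is at most $\varepsilon n$, and choose $\delta$ so that $11d\delta\le\varepsilon^2$.

### C.4 Extracting a wiring

Apply Fact 3 conditionally on $\Theta$. By (13) and Jensen's inequality, there is a uniform binary function $S$ on the ports, independent of $\Theta$, such that
$$\mathbb E\,d_H(\alpha^1,S)\le\varepsilon n .\tag{14}$$
Adjoin to $\Theta$ the independent randomness needed to sample $B$ given $(\Theta,S)$, and call the result $\Xi$. Then $B=\Phi(\Xi,S)$ for a function $\Phi$, and $\Xi$ is independent of $S$. Every uniform $S_j$ independent of $\Xi$ gives a copy $B_j=\Phi(\Xi,S_j)$ that can be used in Lemma 6.

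For each port $p$ and each value of $\Xi$, let $f_p(S)=(-1)^{\beta^1(p)}$. Apply Lemma 6 with $t_1=t_2=1$ and $\rho$-correlated $S_1,S_2$. Together with (14), this gives
$$\Big|\sum_p\mathbb E\,\mathrm{Stab}_\rho(f_p)-\rho dn\Big|\le6\varepsilon n\qquad(\rho=0,\tfrac12).$$
Every Boolean function satisfies $\mathrm{Stab}_{1/2}\le\frac14+\frac34w_0+\frac14w_1$, and $\mathrm{Stab}_0=w_0$. Therefore $\sum_p\mathbb E(1-w_1(f_p))\le42\varepsilon n$.

By Fact 4, there are a map $\pi$ from ports to ports and a binary function $\sigma$ on the ports, both depending only on $\Xi$, such that
$$\mathbb E\,d_H(\beta^1,\ S\circ\pi\oplus\sigma)=O(\varepsilon n).\tag{15}$$

We claim that the same wiring carries the other two selections:
$$\mathbb E\,d_H\big(\beta^2,\ (\mathrm{sh}\,S)\circ\pi\oplus\sigma\big)=O(\varepsilon n),\qquad\mathbb E\,d_H\big(\beta^3,\ \alpha^3\circ\pi\oplus\sigma\big)=O(\varepsilon n).\tag{16}$$
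Let $a=\mathrm{sh}\,S$ for $t=2$, and $a=\alpha^3$ for $t=3$. In both cases $\mathbb E\,d_H(\alpha^t,a)\le\varepsilon n$.

At each port, independently of everything else, draw $(G_1,G_2,G_3)$ uniformly from the four triples of even parity. Each $S_j=a\oplus G_j$ is uniform and independent of $\Xi$. Apply Lemma 6 to $B$ with index $t$, and to the three copies $\Phi(\Xi,S_j)$ with index $1$.

On the $\alpha$ side, $a,S_1,S_2,S_3$ agree at a port exactly when its triple is $000$. By (14), the expected number of disagreements is $\frac34dn+O(\varepsilon n)$.

On the $\beta$ side, (15) lets us replace the three copies of $\beta^1$ by $S_j\circ\pi\oplus\sigma$, at a cost of $O(\varepsilon n)$. Put $z=\beta^t\oplus(a\circ\pi)\oplus\sigma$. The four functions agree at $p$ exactly when $G_j(\pi(p))=z(p)$ for all $j$. This has conditional probability $1/4$ if $z(p)=0$, and probability zero if $z(p)=1$. The expected number of disagreements is therefore
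$$\tfrac34dn+\tfrac14\,\mathbb E\sum_pz(p)+O(\varepsilon n).$$
Comparing the two sides proves (16).

### C.5 The wiring passes the test

Fix a value of $\Xi$ for which the sum of the four expectations in (14)–(16) is $O(\varepsilon n)$. Now $\pi$ and $\sigma$ are fixed, and only $S$ is random.

Say that position $i$ *fails* if, at some port of $i$, one of the four pairs of functions compared in (14)–(16) disagrees. Call $i$ *reliable* if it fails with probability less than $1/8$. The average failure probability is $O(\varepsilon)$, so all but $O(\varepsilon n)$ positions are reliable.

Let $i$ be reliable and $g\in\Gamma$. For $u<\ell$, every tile satisfies $\beta^2(i,g,u)=\beta^1(i,g,u+1)$. Hence
$$(\mathrm{sh}\,S)(\pi(i,g,u))\oplus\sigma(i,g,u)=S(\pi(i,g,u+1))\oplus\sigma(i,g,u+1)$$
with probability greater than $1/2$. Both sides are affine functions of $S$ over $\mathbb F_2$, so they are identical. Thus, if $\pi(i,g,u)=(i',g',u')$, then $u'<\ell$ and $\pi(i,g,u+1)=(i',g',u'+1)$. The two values of $\sigma$ are also equal.

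As $u$ runs through $[\ell]$, this forces $\pi(i,g,u)=(i',g',u)$ for a single pair $(i',g')$. Since $\beta^2(i,g,\ell)=0$ and $(\mathrm{sh}\,S)(i',g',\ell)=0$, the common value of $\sigma$ is zero.

Whenever $i$ does not fail, we therefore have $\mathrm{in}_g(\Lambda(i))=\mathrm{out}_{g'}(\Lambda(i'))$. The encoding includes the letter, so $g'=g$. Define $i\cdot g=i'$. We have shown that at every reliable position that does not fail,
$$\Lambda_{gv}(i)=\Lambda_v(i\cdot g)\qquad\text{for all }gv\in\mathcal T,\tag{17}$$
and the name of $\Lambda_\varnothing(i)$ equals the first $r$ bits of $S$ at position $i$.

The map $i\mapsto i\cdot g$ is injective on reliable positions. Indeed, suppose $i\cdot g=j\cdot g$ for distinct reliable $i,j$. With probability greater than $3/4$, neither fails. Then (8) and (17) give
$$\Lambda_\varnothing(i)=\Lambda_{g\bar g}(i)=\Lambda_{\bar g}(i\cdot g)=\Lambda_{g\bar g}(j)=\Lambda_\varnothing(j).$$
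But the first $r$ bits of $S$ at $i$ and $j$ coincide with probability $2^{-r}\le1/2$, a contradiction. Extend each of these maps to a permutation of $[n]$. This defines an assignment.

Choose $i$ uniformly, independently of $S$. For each prefix $v'$ of a word in $\mathcal T$, the position $i\cdot v'$ is uniform. With probability $1-O(\varepsilon)$, all these positions are reliable and none fails. Iterating (17) then gives
$$\Lambda_v(i)=\Lambda_\varnothing(i\cdot v)\qquad\text{for all }v\in\mathcal T .$$
Outside a further event of probability at most $|\mathcal T|2^{-r}$, every $i\cdot v\ne i$ has a name different from that of $i$. In that case $\{v:i\cdot v=i\}=\{v:\Lambda_v(i)=\Lambda_\varnothing(i)\}$, which belongs to $\mathcal A$ by (8).

The assignment thus has at most a fraction $O(\varepsilon)+\lambda/2$ of bad points. For a sufficiently small computable $\varepsilon$, this contradicts Section 2.3. So no $(R,\delta)$-solution exists.

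### C.6 Completing the proof

Apply Lemma 4 to this system. We obtain a deterministic seven-sender MAC with $C^{\rm TxNS}\ge R+M$ if $\mathcal M$ halts, and $C^{\rm TxNS}\le R+M-\delta/2$ otherwise.

Treating $\lceil2b/\delta\rceil$ uses as one use multiplies both bounds by that integer, which makes the gap at least $b$. For $K>7$, add transmitters with one-letter input alphabets. By (1), their messages cannot affect the channel inputs, so the capacity is unchanged. This proves Theorem 2. ∎
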